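# Identification in Auctions with Unobserved Heterogeneity and Competition Using Transaction Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first-price auctions in which only the transaction price is recorded, the objects differ in ways the researcher does not see, and the number of bidders is unobserved and varies across sales. We show that the price distribution generically identifies three unknown distributions: those of the private valuations, the number of bidders, and the auction-level heterogeneity. No parametric form, instrument, or second bid is needed. For a broad class of heterogeneity distributions, identification holds at all but countably many scales of the heterogeneity. The unobserved variation in competition drives the result. Identification can fail on an interval of scales when the number of bidders is constant, and it always fails in second-price auctions. We also give a consistent estimator and confidence sets that are valid in finite samples.

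## 1 Introduction

This paper asks what can be learned from auction records that contain one number per sale, the price. Such data pose two difficulties. The objects differ in ways that bidders see and the researcher does not, and the number of bidders is unrecorded and changes between sales. A high price may therefore reflect a good object, a crowded auction, or a high private valuation.

Bugni and Wang (2023) avoid both difficulties by keeping a few homogeneous auctions with large and nearly equal numbers of bidders. They obtain inference on the winner's expected utility and other tail features. They note that unequal bidder counts would call for more data than prices, and their treatment of unobserved heterogeneity uses three bids per auction. Guerre and Luo (2026) allow for an unobserved and varying number of bidders in first-price auctions. Under unobserved heterogeneity, they recover the valuations for some parametric heterogeneity distributions and leave the nonparametric case open.

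We show that prices alone generically identify the whole first-price model with both difficulties present (Theorem 3.1). The valuation density must be positive and continuously differentiable on a compact interval, and the number of bidders must take two or more consecutive values. The heterogeneity may have any twice continuously differentiable density on a compact interval that is positive at its lower end. It may also be normal, gamma, logistic, or Cauchy, among many others, and the researcher need not know which case applies. For smooth valuation distributions, two explicit conditions replace genericity (Theorem 3.2).

The argument has two steps. The price is the sum of the heterogeneity and a winning bid, so its Laplace transform is a product, and each complex zero must be assigned to one factor. Equilibrium bidding makes the density of the winning bid jump at the top of its support, which restricts where its zeros can lie. We deduce that two explanations of the same prices differ by an exchange of finitely many zeros. Next, bidders with the same valuation bid differently at different levels of competition, and their first-order conditions must agree on a single valuation distribution. An exchange of zeros generically destroys this agreement. Variation in competition thus acts as an instrument, although it is never observed.

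Our results concern the population distribution of prices, so using them takes many auctions. Those auctions need not be alike. We maintain that the heterogeneity is additive or multiplicative and independent of participation.

Section 2 describes the model. Section 3 gives the results on identification and inference. Section 4 treats multiplicative heterogeneity and shows what fails when our main assumptions are dropped. Section 5 concludes, and the appendix contains the proofs.

### 1.1 Related literature

Work on unobserved heterogeneity usually treats several bids from one auction as repeated measurements; see Haile and Kitamura (2019). Li, Perrigne, and Vuong (2000) and Krasnokutskaya (2011) use two bids, and Hu, McAdams, and Shum (2013) use three. Freyberger and Larsen (2022), Luo and Xiao (2023), and Luo, Sang, and Xiao (2022) use two or more order statistics, in some cases with a reserve price or an instrument.

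With prices alone, Athey and Haile (2002) identify homogeneous auctions with a known number of bidders. Armstrong (2013) and Aradillas-López, Gandhi, and Quint (2013) obtain bounds under heterogeneity when that number is observed. Hernández, Quint, and Turansick (2020) point identify English auctions with separable heterogeneity. They use piecewise analytic densities and observed variation in participation, or an observed shifter of it. We use no analyticity of the valuation density and observe nothing about participation.

The closest paper is Guerre and Luo (2026). We borrow their jump formula in Lemma 2.1 and their argument for the model without heterogeneity, which we reproduce as Lemma A.3. The idea of using jumps in a further derivative to recover participation is also theirs. Our contribution is to separate the heterogeneity from the winning bid when both distributions are nonparametric.

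Finally, the paper relates to deconvolution with an unknown error distribution. Butucea and Matias (2005) and Schwarz and Van Bellegem (2010) identify an error scale within a parametric family. Gassiat, Le Corff, and Lehéricy (2022) treat an unknown error distribution using multivariate observations. Factoring a transform through its zeros is classical in probability (Linnik and Ostrovskii, 1977) and in phase retrieval (Walther, 1963). Splitting it between two half-planes is the Wiener–Hopf idea behind homomorphic deconvolution (Oppenheim, Schafer, and Stockham, 1968).

## 2 Framework with heterogeneous auctions

The data are the prices $P_1,\dots,P_n$ from i.i.d. first-price auctions without a reserve price. A typical auction has $K$ risk-neutral bidders, and bidder $i$ values the object at $A+V_i$. The private components $V_i$ are i.i.d. with CDF $F_V$. The variables $A$, $K$, and $(V_i)$ are mutually independent. Bidders know $A$, $K$, and $F_V$, and play the symmetric equilibrium. The researcher observes only the price.

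**Assumption 1.** $F_V$ has support $[0,v_H]$ with $v_H<\infty$, and its density is positive and continuously differentiable there.

Thus the quantile function $Q=F_V^{-1}$ is $C^2$ on $[0,1]$, with $Q(0)=0$ and $Q'>0$. The lower endpoint zero is a normalization, since $A$ absorbs any shift.

**Assumption 2.** $K$ has support $\mathcal K=\{\underline K,\underline K+1,\dots,\bar K\}$, where $2\le \underline K<\bar K<\infty$. Its probabilities are $p=(p_k)_{k\in\mathcal K}$.

Let $L(z)=E[e^{-zA}]$, which is defined at least on the imaginary axis.

**Assumption 3.** The distribution $F_A$ is of one of two types.

- *Type I.* $L$ extends from the positive imaginary axis to a holomorphic function on $\{\operatorname{Im}z>0\}$. For every $C$, this function has finitely many zeros with $\operatorname{Re}z\ge -C$.
- *Type II.* $A$ has a density $f_A$ that vanishes outside an interval $[a,a+w]$, is $C^2$ on it, and is positive at both endpoints. We write $e^{\lambda}=f_A(a+w)/f_A(a)$.

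By the zeros of $L$ we mean those in the upper half-plane and their conjugates.

By Lemma A.2, type I contains every density on a half-line $[a,\infty)$ that is absolutely continuous there, is positive at $a$, and satisfies $\int_a^\infty e^{Cx}|f_A'(x)|dx<\infty$ for all $C$. Hence the two types together contain every $C^2$ density on a compact interval that is positive at its lower endpoint. Type I also contains the degenerate, normal, gamma, Laplace, logistic, Gumbel, and Cauchy distributions, whose transforms have no zeros. It is closed under changes of location and scale and under independent sums.

A *structure* is a triple $\theta=(F_V,p,F_A)$ satisfying Assumptions 1–3. It is *identified* if no other structure generates the same price distribution. The competing structure may have any $v_H$, any $\mathcal K$, and heterogeneity of either type.

With $k$ bidders, a bidder whose private component is $Q(u)$ bids $A+\beta_k(u)$, where

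$$
\beta_k(u)=(k-1)\int_0^1 s^{k-2}Q(us)\,ds \tag{2.1}
$$

(Krishna, 2009, Proposition 2.2). Therefore $P=A+W$, where $W$ is the winning bid net of $A$ and is independent of $A$. Define

$$
b_k=\beta_k(1),\qquad d_k=v_H-b_k .
$$

Given $K=k$, the CDF of $W$ is $H_k=(\beta_k^{-1})^k$ on $[0,b_k]$, with density $h_k$. Unconditionally, $W$ has CDF $H=\sum_k p_kH_k$ and density $h$.

**Lemma 2.1.** *Let Assumptions 1 and 2 hold.*

1. *$\beta_k(u)$ is strictly increasing in $k$ for $u>0$, and $b_{k+1}-b_k$ is strictly decreasing in $k$.*
2. *$h_k$ is $C^2$ on $[0,b_k]$ with $h_k(0)=0$. Also, $H(x)/x^{\underline K}$ has a finite positive limit as $x\downarrow0$.*
3. *On $(0,\infty)$, $h$ and $h'$ are continuous except at the points $b_k$, $k\in\mathcal K$. There, $h(b_k-)-h(b_k+)=\Delta_k$ and $h'(b_k-)-h'(b_k+)=\Delta_k\ell_k$, where*

$$
\Delta_k=\frac{k\,p_k}{(k-1)d_k},\qquad \ell_k=\frac{(2k-1)d_k-Q'(1)}{(k-1)d_k^2}. \tag{2.2}
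$$

**Running Example.** *One simulation design in Bugni and Wang (2023) has uniform valuations and between 90 and 110 bidders. We use it with first-price bidding, rescale so that $v_H=1$, and add an unobserved $A$. Here $b_k=(k-1)/k$, $d_k=1/k$, and $\ell_k=k$. The density of $W$ has 21 jumps. If $A$ is normal, the price density is analytic and shows none of them.*

## 3 First-price auctions

Let $M(z)=E[e^{-zW}]$, an entire function, and let

$$
J(z)=\sum_{k\in\mathcal K}\Delta_ke^{-zb_k}.
$$

The price distribution reveals the product $LM$. We call $\theta$ *separated* if $A$ is of type I, or if $A$ is of type II and

$$
w\notin\operatorname{span}_{\mathbb Q}\{b_k:k\in\mathcal K\},\qquad \lim_{j\to\infty}j\,|J(z_j)|=\infty,\quad\text{where } z_j=\frac{\lambda+2\pi ij}{w}. \tag{3.1}
$$

Lemma A.4 shows that (3.1) holds generically. Throughout, a tilde marks the objects of a competing structure $\tilde\theta$.

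**Lemma 3.1.** *Let $\theta$ be separated, and let $\tilde\theta$ generate the same price distribution. Then $\tilde{\mathcal K}=\mathcal K$, $\tilde b_k=b_k$ for all $k\in\mathcal K$, and*

$$
R(z)\equiv\frac{\tilde M(z)}{M(z)}=\prod_{l=1}^m\frac{1-z/\zeta_l}{1-z/\omega_l} \tag{3.2}
$$

*for some finite $m\geq 0$. The $\zeta_l$ are zeros of $L$ and the $\omega_l$ are zeros of $M$. Both lists consist of non-real conjugate pairs, so $m$ is even. The function $R$ determines $\tilde\theta$, and $R\equiv1$ implies $\tilde\theta=\theta$.*

The identified set of a separated structure is thus at most countable. Some features are the same across it. Since $b_{k+1}$ is the mean of the highest of $k$ private components, revenue equivalence shows that the winner's expected utility with $k$ bidders is $k(b_{k+1}-b_k)$. This is identified for every $k\in\mathcal K$ below $\bar K$.

### 3.1 Identification of the primitives

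Equilibrium restricts the exchanges of zeros that can occur in (3.2). Define the polynomials

$$
X_k(\delta,\rho)=(2k-1)(d_k+\delta)-(k-1)(\ell_k+\rho)(d_k+\delta)^2 . \tag{3.3}
$$

**Lemma 3.2.** *In the setting of Lemma 3.1, let*

$$
c=\prod_{l=1}^m\frac{\omega_l}{\zeta_l},\qquad \rho=\sum_{l=1}^m(\omega_l-\zeta_l),\qquad \delta=\frac{1/c-1}{\sum_kp_k/d_k}.
$$

*Then $\tilde v_H=v_H+\delta$, $\tilde p_k=c\,p_k(1+\delta/d_k)$, and $X_k(\delta,\rho)=\tilde Q'(1)$ for all $k\in\mathcal K$. In particular,*

$$
X_k(\delta,\rho)=X_{k'}(\delta,\rho)\quad\text{for all }k,k'\in\mathcal K. \tag{3.4}
$$

There are countably many possible exchanges, and each must satisfy (3.4). Rescaling $A$ moves the zeros of $L$ and leaves those of $M$ in place. This leads to our main result.

**Theorem 3.1.** *Fix $F_V$, $\mathcal K$, and $A$ satisfying Assumptions 1–3. For $\sigma>0$, let $\theta(\sigma,p)$ be the structure with valuation distribution $F_V$, participation probabilities $p$, and heterogeneity $\sigma A$.*

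1. *Let $A$ be of type I. For every $p$, the structure $\theta(\sigma,p)$ is identified for all $\sigma$ outside a countable set. If $L$ has no zeros, it is identified for all $\sigma$.*
2. *Let $A$ be of type II. For Lebesgue-almost every $p$, the structure $\theta(\sigma,p)$ is identified for Lebesgue-almost every $\sigma$.*

The theorem covers every valuation distribution and every shape of the heterogeneity allowed by the assumptions. Genericity is needed only in finite-dimensional parameters, and two values of $K$ suffice. The scale $\sigma$ only indexes the true structure, and the researcher knows neither it nor the shape of $A$.

### 3.2 Identification at every scale

With smoother valuations, the exceptional set can be replaced by explicit conditions.

**Theorem 3.2.** *Restrict the model to structures with $Q\in C^\infty[0,1]$. Let $\theta$ be separated, and assume the following.*

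*(a) Every real solution $(\delta,\rho)$ of (3.4) has $\delta=0$.*

*(b) There is no integer $q\ge1$ for which $(k-1)^qd_k^{\,q+1}$ is constant on $\mathcal K$.*

*Then $\theta$ is identified. Condition (a) can be dropped if $E[K]$ is known.*

Neither condition involves $F_A$ or the probabilities $p$. Condition (a) plays the role of the testable condition that Guerre and Luo (2026, Proposition 3.2) use to identify participation.

**Running Example, continued.** *Suppose that $X_k(\delta,\rho)=\gamma$ for all $k\in\mathcal K$. Multiplying by $k^2$ gives*

$$
k(2k-1)(1+\delta k)-(k-1)(k+\rho)(1+\delta k)^2-\gamma k^2=0 .
$$

*This is a polynomial in $k$ of degree at most four, and its coefficient on $k^4$ is $-\delta^2$. So (a) holds whenever $K$ takes at least five values. The function $(k-1)^q/k^{q+1}$ rises and then falls, so it takes no value three times, and (b) holds. The design is therefore identified among smooth structures for every $p$ and every $A$ of type I.*

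### 3.3 Inference about the primitives and the winner's expected utility

We now show that the separation of $A$ from $W$ is stable under sampling error. For a constant $\Lambda$, let $\Theta_\Lambda$ be the set of structures such that:

- $\bar K\le\Lambda$, and $p_k\ge1/\Lambda$ on $\mathcal K$;
- $1/\Lambda\le Q'\le\Lambda$, and $Q''$ is bounded by $\Lambda$ and $\Lambda$-Lipschitz;
- $A$ has a density that vanishes outside $[0,\Lambda]$ and is $\Lambda$-Lipschitz on $[0,\infty)$, with $f_A(0)\ge1/\Lambda$ and with $f_A'$ of total variation at most $\Lambda$.

Let $D_n(\theta)$ be the supremum distance between the empirical CDF of prices and the price CDF implied by $\theta$. Let $\hat\theta_n$ minimize $D_n$ over $\Theta_\Lambda$, and define

$$
\hat\Theta_n=\Big\{\theta\in\Theta_\Lambda: D_n(\theta)\le\sqrt{\ln(2/\alpha)/(2n)}\Big\}.
$$

**Theorem 3.3.** *Let the data be generated by $\theta_0\in\Theta_\Lambda$.*

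1. *For every $n$, $P(\theta_0\in\hat\Theta_n)\ge1-\alpha$.*
2. *Suppose that $\theta_0$ is identified and that its transforms $L_0$ and $M_0$ have no common zero. Uniformly over $\theta\in\hat\Theta_n\cup\{\hat\theta_n\}$, we have $\|Q-Q_0\|_\infty+\|p-p_0\|=o_P(1)$ and*

$$
\|F_A-F_{A,0}\|_\infty+\|H-H_0\|_\infty=O_P\big(n^{-1/6}\ln^2n\big).
$$

The two hypotheses in part 2 hold at all but countably many scales of the heterogeneity. The winner's expected utility and the seller's expected revenue are continuous functions of $\theta$. Their ranges over $\hat\Theta_n$ are therefore confidence sets that are valid for every $n$ and, under part 2, shrink to the true values. We do not claim that the rate is optimal, and its constant depends on $\theta_0$ and $\Lambda$.

## 4 Extensions

### 4.1 Multiplicative heterogeneity

Krasnokutskaya (2011) models valuations as $AV_i$ with $A>0$. Our main result holds in this case too.

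**Theorem 4.1.** *Let valuations be $AV_i$. Normalize the support in Assumption 1 to $[1,v_H]$, and impose Assumption 3 on $\ln A$. Then Theorem 3.1 holds with $\sigma A$ replaced by $A^\sigma$, where the type and the transform $L$ are those of $\ln A$.*

### 4.2 Beyond Assumptions 2 and 3

Some restriction on the heterogeneity is necessary. If $W$ and $W'$ are independent winning bids from two different models, then either one can be read as the heterogeneity in $W+W'$.

Variation in the number of bidders is also necessary. Without it, (3.4) is vacuous and zeros can be exchanged.

**Theorem 4.2.** *Let the number of bidders be a known constant $k\ge2$, and let $Q\in C^\infty[0,1]$ satisfy Assumption 1. There is an $A$ of type II such that the model with heterogeneity $\sigma A$ is not identified for any $\sigma\ne1$ in a neighborhood of one.*

### 4.3 Second-price auctions

The following observation sharpens a known difficulty with unobserved participation in ascending auctions (Song, 2004).

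**Theorem 4.3.** *In second-price auctions with truthful bidding, no structure is identified, even if $F_A$ is known. For every $\tilde p$ with support $\mathcal K$, there is a $\tilde F_V$ satisfying Assumption 1 such that $(\tilde F_V,\tilde p,F_A)$ generates the same prices as $(F_V,p,F_A)$.*

The two formats raise the same expected revenue in this model. Only in the first-price format do bids respond to the number of rivals, and this response is what makes prices informative.

## 5 Conclusions

One price per first-price auction generically identifies the distributions of valuations, participation, and separable unobserved heterogeneity. Auctions can therefore be pooled even when they differ in unrecorded quality and competition. A substantial role remains for methods based on homogeneous auctions, such as that of Bugni and Wang (2023), since our result requires many auctions and does not extend to ascending formats.

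Three questions remain open. We do not know whether the exceptional set in Theorem 3.1 is ever nonempty. We have not determined the optimal rates of estimation. Finally, our argument does not cover participation that depends on the heterogeneity.

## A Appendix

Section A.1 proves the results in the main text. Section A.2 collects auxiliary results, whose proofs use only Lemma 2.1 from the main text. We write $(r*h)(x)=\int_0^xr(x-t)h(t)\,dt$, and $C$ denotes positive constants that may change from line to line.

### A.1 Proofs of results in the main text

**Proof of Lemma 2.1.** By (2.1), $\beta_k(u)=E[Q(uS_k)]$, where $S_k$ has CDF $s^{k-1}$ on $[0,1]$ and so is stochastically increasing in $k$. Integration by parts gives $d_k=\int_0^1s^{k-1}Q'(s)ds$. Hence $b_{k+1}-b_k=\int_0^1s^{k-1}(1-s)Q'(s)ds$, and part 1 follows.

Also by (2.1), $\beta_k$ is $C^2$ on $[0,1]$ with $\beta_k'>0$, and

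$$
Q(u)=\beta_k(u)+\frac{u\beta_k'(u)}{k-1}. \tag{A.1}
$$

Differentiating shows that $u\beta_k''=(k-1)Q'-k\beta_k'$, which is $C^1$. Let $G_k=\beta_k^{-1}$, a $C^2$ function with $G_k(0)=0$ and $G_k'>0$. Then $h_k=kG_k^{k-1}G_k'$ and

$$
h_k'=k(k-1)G_k^{k-2}(G_k')^2-kG_k^{k-2}(G_k')^3\,\big[u\beta_k''(u)\big]_{u=G_k}.
$$

The right side is $C^1$ on $[0,b_k]$, and $H_k(x)\sim(G_k'(0)x)^k$ near zero. This proves part 2.

Finally, (A.1) implies that on $(0,b_k]$,

$$
G_k'(x)=\frac{G_k(x)}{(k-1)[Q(G_k(x))-x]},\qquad h_k(x)=\frac{k}{k-1}\,\frac{H_k(x)}{Q(G_k(x))-x}. \tag{A.2}
$$

Evaluating $h_k$ and its logarithmic derivative at $b_k$ gives (2.2). The other components of $h$ are $C^2$ near $b_k$, since the points $b_k$ are distinct. ∎

**Proof of Lemma 3.1.** We have $LM=\tilde L\tilde M$ on the imaginary axis, and hence on the upper half-plane. So $R=\tilde M/M=L/\tilde L$ there. The function $R$ is meromorphic on $\mathbb C$ and positive on $\mathbb R$, so its zeros and poles come in non-real conjugate pairs. Moreover,

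$$
\text{zeros of }R\text{ are zeros of both }\tilde M\text{ and }L;\qquad \text{poles of }R\text{ are zeros of both }M\text{ and }\tilde L. \tag{A.3}
$$

*Step 1: $R$ has finitely many zeros and poles.* There are three cases.

*Case 1: both structures are of type I.* By Lemma A.1(2), the zeros of $M$ and $\tilde M$ lie in a half-plane $\operatorname{Re}z\ge-C$. The functions $L$ and $\tilde L$ have finitely many zeros there. The claim follows from (A.3).

*Case 2: the types differ.* We show that this is impossible. The argument does not use (3.1), so by symmetry we may take $A$ of type I and $\tilde A$ of type II.

By Lemma A.2(2), $\tilde L$ has a zero at $\tilde z_j+o(1)$ for each large $j$, where $\tilde z_j=(\tilde\lambda+2\pi ij)/\tilde w$. These are zeros of $LM$, and only finitely many are zeros of $L$. Lemma A.1(1) then gives $J(\tilde z_j)\to0$.

By Dirichlet's simultaneous approximation theorem, there is a sequence $j\to\infty$ along which $jb_k/\tilde w\to0$ modulo one for every $k$. Along it, $J(\tilde z_j)\to J(\tilde\lambda/\tilde w)>0$, a contradiction.

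*Case 3: both structures are of type II.* The lowest possible price is $a=\tilde a$. By Lemmas A.1(1) and A.2(2), the two sides of

$$
f_A(a)\,(1-e^{\lambda-wz})\,J(z)=\tilde f_A(a)\,(1-e^{\tilde\lambda-\tilde wz})\,\tilde J(z) \tag{A.4}
$$

differ by $o(1)$ along the imaginary axis. An exponential sum with real exponents that tends to zero along that axis vanishes identically. So (A.4) holds exactly.

View both sides as sums of terms $e^{-zt}$. On the left, the exponents $t=b_k$ have positive coefficients and the exponents $t=b_k+w$ have negative ones. By (3.1), there is no cancellation. On the right, group the exponents into classes modulo $\tilde w$. In every class that occurs, the largest exponent has a negative coefficient. Hence for each $k$ there is a $k'$ such that $w+b_{k'}-b_k$ is a positive integer multiple of $\tilde w$.

These multiples have rational ratios. By (3.1), the difference $b_{k'}-b_k$ must then be the same for all $k$. Taking $k=\bar K$ and $k=\underline K$ shows that it is zero. Thus $w=q\tilde w$ for an integer $q\ge1$.

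Each side of (A.4) has exactly one real zero, so $\lambda/w=\tilde\lambda/\tilde w$. With $y=e^{\tilde\lambda-\tilde wz}$, it follows that $\tilde J$ is proportional to $(1+y+\dots+y^{q-1})J$. All coefficients are positive, so

$$
\{\tilde b_k\}=\{b_k\}+\{0,\tilde w,\dots,(q-1)\tilde w\}.
$$

Suppose that $q\ge2$. The two largest points of this set differ either by $\tilde w$ or by $b_{\bar K}-b_{\bar K-1}$. The same difference occurs for another pair, namely $(b_{\underline K},b_{\underline K}+\tilde w)$ or $(b_{\bar K-1},b_{\bar K})$. But by Lemma 2.1(1), the last gap of $\{\tilde b_k\}$ is strictly smaller than every other difference. Hence $q=1$.

We have shown that $(\tilde\lambda,\tilde w)=(\lambda,w)$ and that $\tilde J$ is proportional to $J$. By (A.3) and Lemma A.2(2), a zero or pole of $R$ of large modulus lies within $O(1/|j|)$ of some $z_j$. It is also a zero of $M$ or $\tilde M$, so Lemma A.1(1) gives $J(z_j)=O(1/|j|)$. Since $|J(z_{-j})|=|J(z_j)|$, (3.1) allows this for only finitely many $j$.

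*Step 2: $R$ is rational.* List the zeros $\zeta_l$ and the poles $\omega_l$ of $R$ with multiplicity. The entire functions $\tilde M\prod_l(1-z/\omega_l)$ and $M\prod_l(1-z/\zeta_l)$ have order at most one and the same zeros. By Hadamard's factorization theorem (Boas, 1954, Chapter 2), and since $R(0)=1$,

$$
R(z)=e^{\tau z}\,\frac{\prod_l(1-z/\zeta_l)}{\prod_l(1-z/\omega_l)} .
$$

Here $\tau$ is real because $R>0$ on $\mathbb R$.

By Lemma A.1(3), $R(x)\sim Cx^{\underline K-\tilde{\underline K}}$ as $x\to+\infty$. So $\tau=0$. By Lemma A.1(2), $R(x)\sim Ce^{\kappa x}$ as $x\to-\infty$ for some real $\kappa$. A rational function with this property has $\kappa=0$ and a finite nonzero limit at infinity. Hence the two products have equal degree, and $\tilde{\underline K}=\underline K$. This proves (3.2).

*Step 3: the jumps.* With $c$ and $\rho$ as in Lemma 3.2, $R(z)=c+c\rho/z+O(z^{-2})$ at infinity, and $c>0$. By partial fractions, $R-c$ is the Laplace transform, for large $\operatorname{Re}z$, of a real exponential polynomial $r$ on $[0,\infty)$ with $r(0)=c\rho$. Inverting $\tilde M=RM$ gives

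$$
\tilde h=c\,h+r*h . \tag{A.5}
$$

Since $r*h$ is continuous, $\tilde h$ and $h$ jump at the same points. Both supports of $K$ are consecutive and start at $\underline K$. Therefore $\tilde{\mathcal K}=\mathcal K$ and $\tilde b_k=b_k$. Finally, $R$ determines $\tilde H$, which determines $\tilde\theta$ by Lemma A.3. ∎

**Proof of Lemma 3.2.** By (A.5), $\tilde\Delta_k=c\Delta_k$. Away from the jumps, $(r*h)'=c\rho\,h+r'*h$. So $\tilde\Delta_k\tilde\ell_k=c\Delta_k\ell_k+c\rho\Delta_k$, that is, $\tilde\ell_k=\ell_k+\rho$.

Put $\delta'=\tilde v_H-v_H$, so that $\tilde d_k=d_k+\delta'$. The first formula in (2.2) gives $\tilde p_k=c\,p_k(1+\delta'/d_k)$. Summing over $k$ shows that $\delta'=\delta$. The second formula in (2.2), applied to $\tilde\theta$, reads

$$
\tilde Q'(1)=(2k-1)\tilde d_k-(k-1)\tilde\ell_k\tilde d_k^{\,2}=X_k(\delta,\rho). \qquad ∎
$$

**Proof of Theorem 3.1.** Fix $p$. We show that there are at most countably many $\sigma$ for which $\theta(\sigma,p)$ is separated but not identified.

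Let $s=1/\sigma$. The function $M$ and the polynomials $X_k$ do not depend on $\sigma$. The zeros of the transform of $\sigma A$ are $s\zeta$, where $\zeta$ ranges over the zeros of $L$. If $\theta(\sigma,p)$ is separated but not identified, Lemmas 3.1 and 3.2 provide an even $m\ge2$, zeros $\zeta_1,\dots,\zeta_m$ of $L$, and zeros $\omega_1,\dots,\omega_m$ of $M$, such that (3.4) holds at

$$
\delta(s)=\frac{s^m\prod_l(\zeta_l/\omega_l)-1}{\sum_kp_k/d_k},\qquad \rho(s)=\rho_0-\rho_1s,\qquad \rho_0=\sum_l\omega_l,\quad\rho_1=\sum_l\zeta_l .
$$

There are countably many such pairs of lists. It suffices to show that each pair admits finitely many $s$.

Fix distinct $k,k'\in\mathcal K$, and let $\Phi=X_k-X_{k'}$. We claim that the polynomial $s\mapsto\Phi(\delta(s),\rho(s))$ is not identically zero. Since $\Phi$ is affine in $\rho$ and $\delta(s)$ is an even polynomial, its even part is $\Phi(\delta(s),\rho_0)$. Since $\delta(s)$ is nonconstant, this vanishes identically only if $X_k(\cdot,\rho_0)$ and $X_{k'}(\cdot,\rho_0)$ are the same polynomial.

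By (3.3), that polynomial would have degree at most two. It would have a root at $-d_k$ with slope $2k-1>0$ and a different root at $-d_{k'}$ with slope $2k'-1>0$. A polynomial of degree at most two cannot have positive slope at two distinct roots. The claim follows.

Structures of type I are always separated, and if $L$ has no zeros then $m=0$ in Lemma 3.1. This proves part 1. Part 2 now follows from Lemma A.4. ∎

**Proof of Theorem 3.2.** Let $\tilde\theta$ be a smooth structure with the same prices. Under (a), Lemma 3.2 gives $\delta=0$. If instead $E[K]$ is known, the same lemma gives

$$
0=\sum_kk(\tilde p_k-p_k)=c\,\delta\operatorname{Cov}(K,1/d_K).
$$

The covariance is positive, so again $\delta=0$. In both cases $c=1$, $\tilde p=p$, and $\tilde d_k=d_k$.

Suppose that $R\not\equiv1$. Then $R(z)=1+\kappa z^{-q}+O(z^{-q-1})$ for some $\kappa\neq0$ and $q\ge1$. In (A.5), this means $r(x)=\kappa x^{q-1}/(q-1)!+O(x^q)$. Thus $\tilde h-h=r*h$ is $C^{q-1}$, and its $q$-th derivative is $\kappa h+r^{(q)}*h$ away from the jumps. Comparing jumps at $b_k$, with derivatives taken from the left, gives

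$$
\tilde h_k^{(i)}(b_k)=h_k^{(i)}(b_k)\quad(i<q),\qquad \tilde h_k^{(q)}(b_k)-h_k^{(q)}(b_k)=\kappa\,h_k(b_k). \tag{A.6}
$$

Repeated differentiation of (A.2), using $G_k'(b_k)=1/((k-1)d_k)$, yields for $i\ge1$

$$
\frac{h_k^{(i)}(b_k)}{h_k(b_k)}=-\frac{Q^{(i)}(1)}{(k-1)^id_k^{\,i+1}}+\Psi_i\big(k,d_k,Q'(1),\dots,Q^{(i-1)}(1)\big),
$$

where the function $\Psi_i$ does not depend on the structure. By (A.6) and induction, $\tilde Q^{(i)}(1)=Q^{(i)}(1)$ for $i<q$. At $i=q$ we obtain

$$
\kappa\,(k-1)^qd_k^{\,q+1}=Q^{(q)}(1)-\tilde Q^{(q)}(1)\quad\text{for all }k\in\mathcal K .
$$

This contradicts (b). Hence $R\equiv1$ and $\tilde\theta=\theta$. ∎

**Proof of Theorem 3.3.** The Dvoretzky–Kiefer–Wolfowitz inequality states that $P(D_n(\theta_0)>\varepsilon)\le2e^{-2n\varepsilon^2}$ (Massart, 1990). This gives part 1. It also shows that the price CDFs of all $\theta\in\hat\Theta_n\cup\{\hat\theta_n\}$ lie within $O_P(n^{-1/2})$ of the true one. Part 2 follows from Lemma A.5. ∎

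**Proof of Theorem 4.1.** Bids are $A\beta_K(u)$, so $\ln P=\ln A+\ln W$. Lemma 2.1 holds for $W$ with the origin moved to one. The density $e^th(e^t)$ of $\ln W$ is supported on $[0,\ln b_{\bar K}]$ and has the same regularity and lower-tail order as before. It jumps by $b_k\Delta_k$ at $\ln b_k$, and $\ell_k$ is replaced by $1+b_k\ell_k$. The gaps between the points $\ln b_k$ are again strictly decreasing.

Define $M$, $J$, and (3.1) from these objects. Lemmas A.1, A.4, and 3.1 use only the properties just listed, together with Lemma A.3, whose proof is unchanged. Comparing jumps gives $\tilde b_k=b_k$, $\tilde\Delta_k=c\Delta_k$, and $\tilde\ell_k=\ell_k+\rho/b_k$. So Lemma 3.2 holds with $\rho/b_k$ in place of $\rho$ in (3.3). The new $X_k$ is still affine in $\rho$ and of degree at most two in $\delta$, with a root of slope $2k-1$ at $-d_k$. The proof of Theorem 3.1 uses no other property of $X_k$. ∎

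**Proof of Theorem 4.2.** Here $h=h_k$. If $M$ had no zero, Hadamard's theorem would make it an exponential, whereas $M(x)\sim Cx^{-k}$ as $x\to+\infty$. So $M(\omega)=0$ for some $\omega$ with $\operatorname{Im}\omega>0$.

Let $A$ have density proportional to $e^{x\operatorname{Re}\omega}$ on $[0,w]$, where $w=2\pi/\operatorname{Im}\omega$. Then $L(\omega)=0$. Let $f$ be the density of $\sigma A$, whose transform vanishes at $\omega/\sigma$. Define

$$
R(z)=\frac{(1-\sigma z/\omega)(1-\sigma z/\bar\omega)}{(1-z/\omega)(1-z/\bar\omega)} .
$$

The function $R-\sigma^2$ is the Laplace transform of a real combination $r$ of $e^{\omega x}$ and $e^{\bar\omega x}$. Likewise, $1/R-\sigma^{-2}$ is the transform of a real combination $r_1$ of $e^{\omega x/\sigma}$ and $e^{\bar\omega x/\sigma}$. All coefficients tend to zero as $\sigma\to1$. Set

$$
\tilde h=\sigma^2h+r*h,\qquad \tilde f=\sigma^{-2}f+r_1*f .
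$$

Because the transforms of $h$ and $f$ vanish at $\omega$ and $\omega/\sigma$, these functions vanish beyond $b_k$ and $\sigma w$, respectively. Their transforms are $RM$ and $L(\sigma\,\cdot)/R$. So each integrates to one, and $\tilde f*\tilde h=f*h$. For $\sigma$ near one, $\tilde f$ is smooth and positive on $[0,\sigma w]$, and so is of type II.

It remains to rationalize $\tilde h$. Write $H(x)=x^k\phi(x)$, where $\phi$ is smooth and positive on $[0,b_k]$. Then $\tilde H(x)=x^k\tilde\phi(x)$, where

$$
\tilde\phi(x)=\sigma^2\phi(x)+x\int_0^1r(x-xt)\,t^k\phi(xt)\,dt .
$$

As $\sigma\to1$, $\tilde\phi$ converges to $\phi$ with all its derivatives. So $\tilde H^{1/k}$ is a smooth diffeomorphism from $[0,b_k]$ onto $[0,1]$, and its inverse $\tilde\beta$ converges to $\beta_k$ with all derivatives. For $\sigma$ near one, $\tilde Q=\tilde\beta+u\tilde\beta'/(k-1)$ therefore satisfies Assumption 1. Integrating this identity shows that $\tilde\beta$ is its equilibrium bid function (2.1). Since $R\not\equiv1$ for $\sigma\ne1$, the two structures differ. ∎

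**Proof of Theorem 4.3.** The price is $A+Q(U)$, where $U$ has CDF

$$
\varphi_p(u)=\sum_kp_k\big[ku^{k-1}-(k-1)u^k\big].
$$

The quantile function $\tilde Q=Q\circ\varphi_p^{-1}\circ\varphi_{\tilde p}$, together with $\tilde p$, gives the same price distribution. We have $\varphi_p'>0$ on $(0,1)$. Moreover, $\varphi_p^{1/(\underline K-1)}$ is a smooth local diffeomorphism at zero, and $(1-\varphi_p)^{1/2}$ is one at $u=1$ from the left. The same holds for $\tilde p$. So $\varphi_p^{-1}\circ\varphi_{\tilde p}$ is smooth with a positive derivative on $[0,1]$, and $\tilde Q$ satisfies Assumption 1. ∎

### A.2 Auxiliary results

**Lemma A.1.** *$M$ is entire of order at most one and positive on $\mathbb R$. In addition:*

1. *$zM(z)=-J(z)+O(1/|z|)$ in every vertical strip.*
2. *$ze^{zb_{\bar K}}M(z)\to-\Delta_{\bar K}$ as $\operatorname{Re}z\to-\infty$, uniformly in $\operatorname{Im}z$.*
3. *$x^{\underline K}M(x)$ has a finite positive limit as $x\to+\infty$.*

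*Proof.* The first sentence holds because $W$ is bounded. Integration by parts gives

$$
zM(z)=-J(z)+\int_0^{b_{\bar K}}e^{-zx}h'(x)\,dx .
$$

Since $h'$ is piecewise $C^1$, a second integration by parts gives part 1. For $\operatorname{Re}z<0$, the integral is at most $\|h'\|_\infty|e^{-zb_{\bar K}}|/|\operatorname{Re}z|$ in modulus, which gives part 2. Part 3 follows from Lemma 2.1(2) and dominated convergence in $M(x)=\int_0^\infty e^{-t}H(t/x)\,dt$. ∎

**Lemma A.2.**

1. *Suppose that $f_A$ vanishes below $a$, is absolutely continuous on $[a,\infty)$, is positive at $a$, and satisfies $\int_a^\infty e^{Cx}|f_A'(x)|dx<\infty$ for all $C$. Then $A$ is of type I.*
2. *If $A$ is of type II, then $L$ is entire and, in every vertical strip,*
$$
ze^{za}L(z)=f_A(a)(1-e^{\lambda-wz})+O(1/|z|).
$$
*Every zero of $L$ of large modulus lies within $O(1/|j|)$ of some $z_j$, and there is such a zero for each large $|j|$.*

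*Proof.* In part 1, $L$ is entire and

$$
ze^{za}L(z)=f_A(a)+\int_0^\infty e^{-zx}f_A'(a+x)\,dx .
$$

By the Riemann–Lebesgue lemma, the integral tends to zero as $|z|\to\infty$ in any half-plane $\operatorname{Re}z\ge-C$. The zeros in that half-plane are therefore bounded, and hence finite in number.

In part 2, two integrations by parts give the expansion. As in Lemma A.1(2), one endpoint term dominates when $|\operatorname{Re}z|$ is large, so all zeros lie in a vertical strip. A zero in that strip satisfies $1-e^{\lambda-wz}=O(1/|z|)$, and so is within $O(1/|z|)$ of some $z_j$. Existence follows from Rouché's theorem on a circle of radius $C/|j|$ around $z_j$. ∎

**Lemma A.3** (Guerre and Luo, 2026). *$H$ determines $F_V$ and $p$. Together with the price distribution, it determines $F_A$.*

*Proof.* By Lemma 2.1, $H$ determines $\underline K$, and then $\mathcal K$, $b_k$, and $\Delta_k$. The equation $\sum_k\Delta_k(v_H-b_k)(k-1)/k=1$ determines $v_H$, and (2.2) then determines $p$.

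Let $Q$ and $\tilde Q$ both generate $H$, and let $u_*$ be the smallest $u$ such that they agree on $[u,1]$. Suppose that $u_*>0$. By (2.1),

$$
u^{k-1}\beta_k(u)=b_k-(k-1)\int_u^1t^{k-2}Q(t)\,dt,
$$

so $\beta_k=\tilde\beta_k$ on $[u_*,1]$ for all $k\in\mathcal K$. Put $x_*=\beta_{\bar K-1}(u_*)$. On $[x_*,\infty)$ we have $H_k=\tilde H_k$ for every $k<\bar K$, and hence also $H_{\bar K}=\tilde H_{\bar K}$. By (A.1), $Q=\tilde Q$ on $[\beta_{\bar K}^{-1}(x_*),1]$. But $\beta_{\bar K}^{-1}(x_*)<u_*$ by Lemma 2.1(1), a contradiction.

Finally, the zeros of $M$ are isolated. So $LM$ and $M$ determine the continuous function $L$ on the imaginary axis. ∎

**Lemma A.4.** *If $A$ is of type II, then for almost every $p$, the structure $\theta(\sigma,p)$ is separated for almost every $\sigma$.*

*Proof.* Rescaling $A$ rescales $w$ and leaves $\lambda$ fixed. The first condition in (3.1) excludes countably many $w$. The second is unaffected by multiplying $p$ by a constant. We may therefore let $(w,\Delta)$ range over a compact box in the open positive orthant.

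Fix distinct $k,k'$ and put $\psi_j=2\pi j(b_k-b_{k'})/w$. Hold $w$ and the other coordinates of $\Delta$ fixed. The map $(\Delta_k,\Delta_{k'})\mapsto J(z_j)\in\mathbb C$ is affine. Its coefficients have modulus at least $1/C$, and its Jacobian has modulus at least $|\sin\psi_j|/C$. So the set where $|J(z_j)|\le\varepsilon$ has area at most

$$
C\min\{\varepsilon,\ \varepsilon^2/|\sin\psi_j|\}\le C\varepsilon^{3/2}|\sin\psi_j|^{-1/2}.
$$

The integral of $|\sin\psi_j|^{-1/2}$ over $w$ is bounded uniformly in $j$. Taking $\varepsilon=j^{-3/4}$, the set of $(w,\Delta)$ with $|J(z_j)|\le j^{-3/4}$ has measure at most $Cj^{-9/8}$. By the Borel–Cantelli lemma, almost every $(w,\Delta)$ satisfies $j|J(z_j)|>j^{1/4}$ for all large $j$. Fubini's theorem completes the proof. ∎

**Lemma A.5.** *Let $\theta_0$ be as in Theorem 3.3(2). For $\theta\in\Theta_\Lambda$, let $\eta$ be the supremum distance between the price CDFs of $\theta$ and $\theta_0$. As $\eta\to0$, we have $(Q,p)\to(Q_0,p_0)$ and*

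$$
\|F_A-F_{A,0}\|_\infty+\|H-H_0\|_\infty\le C\eta^{1/3}\ln^2(1/\eta),
$$

*uniformly over $\theta$.*

*Proof.* By the Arzelà–Ascoli theorem, $\Theta_\Lambda$ is compact under convergence of $p$, of $Q$ in $C^2$, and of $f_A$ in the supremum norm. The price CDF is continuous on it. Since $\theta_0$ is identified, $\eta\to0$ implies $\theta\to\theta_0$. In particular, $L\to L_0$ and $M\to M_0$ locally uniformly.

*Step 1: a separating contour.* The estimate in Lemma A.1(2) is uniform over $\Theta_\Lambda$. So there is an $x_0>0$ such that $1/C\le|ze^{zb_{\bar K}}M(z)|\le C$ whenever $\operatorname{Re}z\le-x_0$. Choose $x_0$ so that $L_0$ has no zero on the line $\operatorname{Re}z=-x_0$. Two integrations by parts give $zL(z)=f_A(0)+O(1/|z|)$, uniformly over $\Theta_\Lambda$ and $\operatorname{Re}z\ge-x_0-1$.

Surround the finitely many zeros of $L_0$ in $\operatorname{Re}z>-x_0$ by disjoint discs, whose closures lie in that half-plane and contain neither the origin nor a zero of $M_0$. Let $\Omega_-$ be the union of these discs and the half-plane $\operatorname{Re}z<-x_0$. Let $\Gamma$ be its oriented boundary, and let $\Omega_+$ be the complement of its closure. For small $\eta$, $M$ has no zero in $\bar\Omega_-$ and $L$ has no zero in $\bar\Omega_+$. Both have modulus at least $1/(C|z|)$ on $\Gamma$.

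*Step 2: splitting the error.* Label $\theta$ and $\theta_0$ as structures 1 and 2, so that structure 1 has the weakly larger $b_{\bar K}$. Then $g_-=M_2/M_1-1$ is holomorphic and bounded by $C$ on $\bar\Omega_-$. Likewise, $g_+=L_1/L_2-1$ is holomorphic and bounded by $C$ on $\bar\Omega_+$, and $g_+(0)=0$. On $\Gamma$,

$$
g_--g_+=\frac{L_2M_2-L_1M_1}{M_1L_2}.
$$

Prices lie in a fixed compact interval, so $|L_2M_2-L_1M_1|\le C\eta|z|$ in any vertical strip. With $T=\eta^{-1/3}$, it follows that for $t\in\Gamma$,

$$
\frac{|g_-(t)-g_+(t)|}{|t|}\le\frac{C\min\{1,\eta|t|^3\}}{|t|}\le\frac{C}{T+|t|}.
$$

Let $\operatorname{Re}z=-x_0-1$. Cauchy's formula on $\Omega_-$ and Cauchy's theorem on $\Omega_+$ give

$$
\frac{g_-(z)}{z}=\frac1{2\pi i}\int_\Gamma\frac{g_-(t)-g_+(t)}{t\,(t-z)}\,dt .
$$

The right side is at most $C\int_\Gamma\frac{|dt|}{(T+|t|)|t-z|}\le CT^{-1}\ln T$ in modulus, uniformly in $\operatorname{Im}z$.

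*Step 3: inversion.* On the line $\operatorname{Re}z=-x_0-1$, Step 2 gives $|M_2-M_1|\le CT^{-1}\ln T$. The identity

$$
M_1(L_1-L_2)=(L_1M_1-L_2M_2)+L_2(M_2-M_1)
$$

then gives $|L_1-L_2|\le C(\eta|z|^2+T^{-1}\ln T)$. All four transforms are $O(1/|z|)$ on this line. So both differences are at most $C\min\{T^{-1}\ln T,\ 1/|z|\}$.

The functions $H_1-H_2$ and $F_{A,1}-F_{A,2}$ are continuous and supported in a fixed compact interval. Their Laplace transforms are $(M_1-M_2)/z$ and $(L_1-L_2)/z$. Fourier inversion along the line bounds each function by $CT^{-1}\ln^2T$. ∎
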